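\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Ind{\mathbf{1}}
\newcommand\e{{\mathrm e}}

\begin{document}

\title{Staying positive \\ with reinforced or counterbalanced steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a walk on the real line in which each step is either a new sample from a centered law $\mu$, a repetition of a uniformly chosen earlier step, or the opposite of such a step. Let $a$ be the probability of a repetition minus that of a reversal. Assuming only that $\mu$ has a finite variance, we show that the probability of staying above a fixed level up to time $n$ is asymptotic to a constant times $n^{a-1/2}$ when $a<1/2$, and to a constant times $(\log n)^{-1/2}$ when $a=1/2$. Such estimates were known for the elephant random walk, whose steps are $\pm1$. For $a<1/2$, we also show that the conditioned walk converges to a space-time transform of the Brownian meander. The proofs combine a weak-type inequality for martingales with estimates on the genealogical trees formed by the copies of a step.
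\newline \vskip 1mm
{\normalfont\bfseries Keywords:} Reinforcement, elephant random walk, first passage time, persistence, random recursive tree, Brownian meander.
\newline \vskip 1mm
{\normalfont\bfseries Mathematics Subject Classification:} 60G50; 60G40; 60G42; 60F17.
\end{abstract}

\section{Introduction}

This work determines how long a random walk with memory can remain above a given level. The answer is known for independent steps and for the elephant random walk, and we begin with these two cases.

When the steps are i.i.d., centered and of finite variance, the probability of staying positive up to time $n$ is asymptotic to $cn^{-1/2}$; see Chapters XII and XVIII in \cite{Feller}. On this event, the rescaled walk converges to the Brownian meander \cite{Bolt}.

The elephant random walk of Sch\"utz and Trimper \cite{SchTr} has steps $\pm1$. Each is obtained by drawing an earlier step uniformly at random, and keeping its sign with probability $q$ or changing it otherwise. Recurrence was studied by Coletti and Papageorgiou \cite{CoPa}, and the persistence exponent $3/2-2q$ appears in the physics literature \cite{BBV}. Bertoin \cite{Zeros} obtained sharp tail estimates for the return times to the origin when $q<3/4$, and Fang \cite{Fang} treated $q=3/4$; see also \cite{IbaTok, Escape} for recent work on conditioning and on escape times. The analysis of this model benefits from two special features: it is a time-inhomogeneous Markov chain, and it cannot jump over the origin.

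Both features disappear for general step distributions. Following K\"ursten \cite{Kur}, one then lets the walker alternate at random between new independent steps and copies of old ones. This gives the step-reinforced random walk \cite{UNRBM} when copies keep their sign, and the counterbalanced random walk of Bertoin \cite{Counter} when they change it. Models which cover both rules are considered in \cite{ABEF, PeresQin}. Invariance principles \cite{UNRBM, BRO} and results on recurrence \cite{Qin} are available. To our knowledge, however, the first passage problem has remained open for these walks, even at the level of the exponent.

We now define the model. Let $(\xi_n)_{n\geq1}$ be i.i.d.\ with a centered law $\mu$ of variance $\sigma^2\in(0,\infty)$, let $(\eta_n)_{n\geq2}$ be i.i.d.\ with values in $\{-1,0,1\}$, and let $v(n)$ be uniform on $\{1,\ldots,n-1\}$ for $n\geq2$. All these variables are independent. Set $X_1=\xi_1$ and
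\begin{equation}\label{E:model}
X_n\coloneqq\begin{cases}\xi_n&\text{if }\eta_n=0,\\ \eta_nX_{v(n)}&\text{if }\eta_n\neq0,\end{cases}
\qquad\quad S_n\coloneqq X_1+\cdots+X_n.
\end{equation}
The parameters are
$$p\coloneqq\PP(\eta_2=0)\in(0,1),\qquad b\coloneqq1-p,\qquad a\coloneqq\EE(\eta_2)\in[-b,b].$$
Thus $a=b$ for reinforced steps and $a=-b$ for counterbalanced steps. When $\mu$ is uniform on $\{-1,1\}$, $S$ is the elephant random walk with $q=(1+a)/2$. We study
$$\tau_x\coloneqq\inf\{n\geq1: x+S_n\leq0\},\qquad x\geq0.$$

Write $\gamma_n\coloneqq\Gamma(n+a)/\Gamma(n)\sim n^a$. It is well known that $S_n/\gamma_n$ is a martingale; see \cite{Bercu, BRO}. Our first result says that its value at the first passage time is integrable. It plays the role of the classical fact that ladder heights have a finite mean.

\begin{proposition}\label{P1}
Let $a\leq1/2$ and $x\geq0$. Then $\tau_x<\infty$ a.s., and
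$$V(x)\coloneqq\EE\left(|S_{\tau_x}|/\gamma_{\tau_x}\right)\in(0,\infty).$$
\end{proposition}

This quantity provides the constant in our main result.

\begin{theorem}\label{T1}
Let $x\geq0$. The following holds as $n\to\infty$.
\begin{enumerate}
\item If $a<1/2$, then
$$\PP(\tau_x>n)\sim\sqrt{\frac{2(1-2a)}{\pi}}\,\frac{V(x)}{\sigma}\,n^{a-1/2}.$$
\item If $a=1/2$, then
$$\PP(\tau_x>n)\sim\sqrt{\frac2\pi}\,\frac{V(x)}{\sigma\sqrt{\log n}}.$$
\item Set $s_n^2=\sigma^2n/(1-2a)$ in case (i) and $s_n^2=\sigma^2n\log n$ in case (ii). Then for every $y\geq0$,
$$\PP(S_n>ys_n\mid\tau_x>n)\longrightarrow\e^{-y^2/2}.$$
\end{enumerate}
\end{theorem}

In the remaining case $a>1/2$, the martingale is bounded in $L^2$, and optional stopping shows at once that $\PP(\tau_x=\infty)>0$.

The exponent depends neither on $\mu$ nor, for a given $a$, on $p$. In particular, $\EE(\tau_x)<\infty$ if and only if $a<-1/2$. So the counterbalanced walk, which is diffusive for every $p$ by \cite{Counter}, still has a phase transition: its first passage times are integrable exactly when $p<1/2$. For the elephant random walk one has $V(0)=1/(2\Gamma(2q))$, and we recover the known tail of the first return time.

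The difficulty comes from large steps. With only two moments, the probability that some step before time $n$ has size of order $\sqrt n$ can decay arbitrarily slowly, whereas $\PP(\tau_x>n)$ can be almost as small as $n^{-3/2}$. Moreover, a large step keeps being copied. Take for instance the counterbalanced walk. The first step has about $n^b$ copies at time $n$, and by the parity analysis of random recursive trees in \cite{Counter}, their signs add up to a quantity of order $n^{b/2}$. This step therefore still drives the walk if it exceeds $n^{(1-b)/2}$, and for $b>1/4$ that event may be much more likely than $\{\tau_x>n\}$. Atypical histories must thus be estimated jointly with survival.

We follow the strategy of Denisov and Wachtel \cite{DW} and Denisov, Sakhanenko and Wachtel \cite{DSW}, in which the tail of $\tau_x$ is deduced from the mean of the killed martingale and an invariance principle. Those works deal with independent steps; see \cite{GLL} for Markov chains with a spectral gap. The main new ingredient is Lemma \ref{L:key}. It bounds the expected size of the walk and of its memory on the survival event, with an almost sharp exponent and from an \emph{arbitrary} history. The reason behind it is that a large step either acquires many copies, which create fluctuations that make survival unlikely, or acquires few, which is itself unlikely. It follows that a surviving walk forgets its large steps.

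Section 2 collects the estimates that follow from martingale calculations. Section 3 introduces the genealogical trees and proves the bound just described. Proposition \ref{P1} and Theorem \ref{T1} are established in Section 4, and Section 5 gives the scaling limit of the conditioned walk.

\section{Warm-up: martingale estimates}

From now on $a\leq1/2$, the level $x$ is fixed, and $\tau=\tau_x$. By scaling we take $\sigma=1$, and $\xi$ denotes a variable with law $\mu$. The positive constants $c,C$ may change from line to line. They depend only on $\mu,a,p,x$, unless a subscript indicates otherwise. Let $\mathcal F_j$ be generated by the variables $\xi_i,\eta_i,v(i)$ with $i\leq j$, and write $\PP_j,\EE_j$ for conditioning on $\mathcal F_j$.

By \eqref{E:model}, for every function $f\geq0$,
\begin{equation}\label{E:onestep}
\EE_k(X_{k+1})=\frac{aS_k}{k},\qquad \EE_kf(|X_{k+1}|)=p\,\EE f(|\xi|)+\frac bk\sum_{i\leq k}f(|X_i|).
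\end{equation}
By induction, each $|X_k|$ has the law of $|\xi|$, and
\begin{equation}\label{E:mixture}
\EE_jf(|X_k|)\leq\max\Big(\EE f(|\xi|),\ \frac1j\sum_{i\leq j}f(|X_i|)\Big),\qquad k>j.
\end{equation}
Since $\gamma_{k+1}=(1+a/k)\gamma_k$, the process $M_k\coloneqq S_k/\gamma_k$, with $M_0=0$, is a martingale. Its increments $\Delta M_k=M_k-M_{k-1}$ satisfy
\begin{equation}\label{E:incr}
\gamma_k\Delta M_k=X_k-\frac{aS_{k-1}}{k-1}=X_k-(\gamma_k-\gamma_{k-1})M_{k-1},\qquad k\geq2.
\end{equation}
Its natural clock is
$$B_n^2\coloneqq\sum_{k=1}^n\gamma_k^{-2}\sim\begin{cases}n^{1-2a}/(1-2a)&\text{if }a<1/2,\\ \log n&\text{if }a=1/2.\end{cases}$$
We often use that $cn^a\leq\gamma_n\leq Cn^a$ and $\gamma_nB_n\geq c\sqrt n$. We also need the weak-type inequalities of Burkholder \cite[Theorem 3.1]{Burk} and Doob: for any martingale $(Y_k)_{k\leq n}$ and $y>0$,
\begin{equation}\label{E:weak}
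y\,\PP\Big(\sum_{k\leq n}(\Delta Y_k)^2\geq y^2\Big)\leq3\,\EE|Y_n|,\qquad y\,\PP\Big(\max_{k\leq n}|Y_k|\geq y\Big)\leq\EE|Y_n|.
\end{equation}
The first of these bounds the survival probability in terms of the nondecreasing sequence
$$V_n\coloneqq\EE(|M_\tau|;\tau\leq n).$$

\begin{lemma}\label{L:upper}
For every $n\geq1$, we have $\EE(M_n;\tau>n)=V_n$ and
$$\EE(|M_n|;\tau>n)+B_n\PP(\tau>n)\leq C(1+V_n).$$
\end{lemma}

\begin{proof}
Since $\EE(M_{n\wedge\tau})=0$ and $M_\tau\leq0$, we get the first claim, and also
\begin{equation}\label{E:L1}
\EE|M_{n\wedge\tau}|=2\EE(M_{n\wedge\tau}^-)\leq2V_n+2x\PP(\tau>n)/\gamma_n.
\end{equation}
As $\mu$ is not a point mass, there is $c_0>0$ with $\PP(|\xi-y|>c_0)\geq c_0$ for all real $y$. By \eqref{E:incr}, the event $\{\gamma_k|\Delta M_k|>c_0\}$ has probability at least $pc_0$ given the past. Apply the Azuma--Hoeffding inequality to the indicators of these events, with weights $\gamma_k^{-2}$. This gives
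$$\PP\Big(\sum_{k\leq n}(\Delta M_k)^2<\tfrac12pc_0^3B_n^2\Big)\leq\exp\Big(-cB_n^2\min_{k\leq n}\gamma_k^2\Big)\leq C/B_n.$$
Hence \eqref{E:weak} for the stopped martingale yields $B_n\PP(\tau>n)\leq C(1+\EE|M_{n\wedge\tau}|)$. Because $\gamma_nB_n\to\infty$, the last term of \eqref{E:L1} can be absorbed for large $n$, and the second claim follows.
\end{proof}

We describe a history $(X_1,\ldots,X_n)$ through $Q_n\coloneqq X_1^2+\cdots+X_n^2$ and
$$H_n\coloneqq(S_n^2+Q_n+n)^{1/2},\qquad A_n\coloneqq\Big|\frac{Q_n}n-1\Big|,\qquad T_n\coloneqq n^{-3/2}\sum_{i\leq n}|X_i|^3.$$
The first quantity measures its size. The other two are small when it is typical.

\begin{lemma}\label{L:moments}
Let $1\leq j\leq n$.
\begin{enumerate}
\item If $n\leq\lambda j$, then
$$\EE_j(S_n^2)\leq(\gamma_n/\gamma_j)^2S_j^2+\lambda^2(Q_j+j)\quad\text{and}\quad\EE_j\Big(\max_{j\leq k\leq n}H_k^2\Big)\leq C\lambda^4H_j^2.$$
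\item There are a deterministic sequence $\varepsilon_j\to0$ and variables $R_{j,n}\geq0$ such that
$$A_n\leq C(j/n)^pA_j+R_{j,n}\quad\text{and}\quad\EE_j(R_{j,n})\leq C(j/n)^{p/4}T_j^{2/3}+\varepsilon_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{E:mixture}, $\gamma_k^2\EE_j((\Delta M_k)^2)\leq\EE_j(X_k^2)\leq1+Q_j/j$ for $k>j$. Since $\gamma_n/\gamma_k\leq n/k$, summing over $k$ gives the first bound. The second follows from Doob's $L^2$ inequality for $M$ and from $\EE_j(Q_n)\leq\lambda(Q_j+j)$.

(ii) Run \eqref{E:model} with $\xi_i'=\xi_i\Ind_{\{|\xi_i|\leq\sqrt j\}}$ in place of $\xi_i$ for all $i>j$, and mark the resulting quantities with a prime. Put $s=\EE(\xi'^2)$. Then $Q_n'\leq Q_n$ and $\EE_j(Q_n-Q_n')\leq n(1-s)$.

Let $\beta_k=\Gamma(k+b)/\Gamma(k)$. By \eqref{E:onestep}, $(Q_k'-sk)/\beta_k$ is a martingale for $k\geq j$, so
$$\frac{Q_n'}n-s=\frac{j\beta_n}{n\beta_j}\Big(\frac{Q_j}j-s\Big)+\sum_{j<k\leq n}\frac{\beta_n}{n\beta_k}\big(X_k'^2-\EE_{k-1}(X_k'^2)\big).$$
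Here $k\beta_n/(n\beta_k)\leq C(k/n)^p$. By \eqref{E:mixture} and the inequality $\sum_{i\leq j}X_i^4\leq j^2T_j^{4/3}$, the conditional second moment of the last sum is at most
$$C\big(\EE(\xi'^4)+jT_j^{4/3}\big)\sum_{j<k\leq n}k^{-2}(k/n)^{p/2}\leq C(j/n)^{p/2}\big(\EE(\xi'^4)/j+T_j^{4/3}\big).$$
Both $1-s$ and $\EE(\xi'^4)/j$ tend to $0$ as $j\to\infty$, which proves the claim.
\end{proof}

After a typical history, the martingale behaves like a Brownian motion. For $0\leq m<n$, let $W_{m,n}\in\mathcal C[0,1]$ be the piecewise linear function with
$$W_{m,n}(B_k^2/B_n^2)=M_{k\vee m}/B_n,\qquad0\leq k\leq n.$$
Let $W$ be a standard Brownian motion. For $f:\mathcal C[0,1]\to\mathbb R$ bounded and continuous, set
$$\psi_f(z,r)\coloneqq\EE\Big(f\big(z+W((\cdot-r^2)^+)\big);\ z+\min_{t\leq1-r^2}W(t)>0\Big).$$
The minimum has no atom, so $\psi_f$ is continuous on $[0,\infty)\times[0,1)$.

\begin{lemma}\label{L:fclt}
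Consider a sequence of pairs $m<n$ with $n\to\infty$, and of histories $(X_1,\ldots,X_m)$ with $\tau>m$, along which
$$B_m/B_n\to r\in(0,1),\qquad M_m/B_n\to z\in[0,\infty),\qquad A_m+T_m\to0.$$
Then $\EE_m(f(W_{m,n});\tau>n)\to\psi_f(z,r)$.
\end{lemma}

\begin{proof}
We use the martingale invariance principle \cite[Theorem VIII.3.33]{JS}. It states that an array of martingale differences which satisfies Lindeberg's condition, and whose cumulated conditional variances converge in probability to a continuous deterministic function, has partial sums converging weakly to $W$ time-changed by that function.

By \eqref{E:mixture}, $\EE_m(M_k^2)\leq CB_n^2$ for $m\leq k\leq n$ along our sequence, with $C$ now depending on $z$. The centering terms in \eqref{E:incr} are therefore negligible:
$$\frac1{B_n^2}\sum_{m<k\leq n}\EE_m\bigg(\Big(\frac{aS_{k-1}}{(k-1)\gamma_k}\Big)^2\bigg)\leq C\sum_{k>m}k^{-2}\longrightarrow0.$$
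Next, $|\EE_k(X_{k+1}^2)-1|\leq A_k$ by \eqref{E:onestep}, and $\sup_{k\geq m}\EE_m(A_k)\to0$ by Lemma \ref{L:moments}(ii). So the cumulated conditional variances converge to $(t-r^2)^+$. Finally, $\gamma_kB_n\geq c\sqrt m$ for $m<k\leq n$, and for any $\theta>0$, \eqref{E:mixture} gives
$$\EE_m(X_k^2;|X_k|>\theta\sqrt m)\leq\EE(\xi^2;|\xi|>\theta\sqrt m)+T_m/\theta\longrightarrow0.$$
This implies Lindeberg's condition. Hence $W_{m,n}$ converges weakly to $z+W((\cdot-r^2)^+)$. The rescaled barrier $-x/(\gamma_kB_n)$ tends to $0$ uniformly in $m<k\leq n$, and the claim follows.
\end{proof}

\section{Genealogical trees and large steps}

The copies of a step form a tree. This structure goes back to Simon's model \cite{Simon}; it was used for reinforced steps in \cite{Kur} and for counterbalanced steps in \cite{Counter}. We start it at a given time $j$, by joining each $k>j$ with $\eta_k\neq0$ to $v(k)$. The roots of the resulting forest are the indices $i\leq j$, together with the indices $i>j$ for which $\eta_i=0$. On each tree, $|X_k|$ is constant. For a root $i$, let $N_i(n)$ be the number of vertices $k\leq n$ in its tree.

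\begin{lemma}\label{L:trees}
For every real $q>-1$ and all $i\leq j\leq n$,
$$\EE_j(N_i(n)^q)\leq C_q(n/j)^{qb}.$$
\end{lemma}

\begin{proof}
Given $\mathcal F_k$, the vertex $k+1$ joins the tree with probability $bN_i(k)/k$. The function $F(N)=\Gamma(N+q)/\Gamma(N)$ is comparable to $N^q$ and satisfies $F(N+1)-F(N)=qF(N)/N$. Therefore $\EE_jF(N_i(n))=F(1)\prod_{k=j}^{n-1}(1+qb/k)$.
\end{proof}

We come to the central estimate. It holds for every history, and its constant does not depend on $\lambda$.

\begin{lemma}\label{L:key}
Let $\varepsilon\in(0,1)$. For every $\lambda\in\{2,4,8,\ldots\}$ and all $j\geq j_0(\lambda)$,
$$\EE_j(H_{\lambda j};\tau>\lambda j)\leq C_\varepsilon\lambda^{a+\varepsilon}H_j\qquad\text{on }\{\tau>j\}.$$
\end{lemma}

\begin{proof}
Write $\lambda=2^d$, $j_i=2^ij$ and $n=j_d$. Let
$$K=\max_{k\leq j}|X_k|\leq H_j,\qquad K'=\max_{j<k\leq n}|\xi_k|,$$
and let $N(\cdot)$ be the size of the tree rooted at the first index $k\leq j$ with $|X_k|=K$. Since $\xi\in L^2$, we have $\EE(K')=o(\sqrt j)$ for fixed $\lambda$. We take $j$ so large that
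\begin{equation}\label{E:j0}
\EE(K')+x+1\leq\lambda^{-2}\sqrt j.
\end{equation}
For $1\leq i\leq d$, set
$$u_i=\gamma_j\EE_j|M_{j_i\wedge\tau}|,\qquad D_i=Q_{j_i}-Q_{j_{i-1}}.$$
By \eqref{E:incr},
$$\sqrt{D_i}\leq C\gamma_{j_i}\bigg(\Big(\sum_{j<k\leq j_i}(\Delta M_k)^2\Big)^{1/2}+\max_{j\leq k\leq j_i}|M_k|\bigg).$$
So \eqref{E:weak} for the stopped martingale shows that
\begin{equation}\label{E:weakD}
y\,\PP_j(\tau>j_i,\ D_i\geq y^2)\leq C2^{ai}u_i,\qquad y\geq0.
\end{equation}

We first prove that
\begin{equation}\label{E:ui}
u_i\leq C_\varepsilon2^{2\varepsilon i}H_j.
\end{equation}
We have $u_i=S_j+2\gamma_j\EE_j(M_{j_i\wedge\tau}^-)$ and $S_{j_i\wedge\tau}^-\leq x+K+K'$. If $a\geq0$, then $\gamma$ is nondecreasing and \eqref{E:ui} is immediate. Suppose that $a<0$. Then
$$\gamma_j/\gamma_{j_i\wedge\tau}\leq C\min\Big(\lambda,\ \sum_{l=0}^{i-1}2^{-al}\Ind_{\{\tau>j_l\}}\Big),$$
and \eqref{E:j0} gives
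\begin{equation}\label{E:ui2}
u_i\leq CH_j+C\sum_{l=1}^{i-1}2^{-al}K\,\PP_j(\tau>j_l).
\end{equation}
Now $D_l\geq K^2(N(j_l)-N(j_{l-1}))$. Given $\mathcal F_{j_{l-1}}$, the vertices in $(j_{l-1},j_l]$ choose their parents independently. Each is joined directly to one of the $N(j_{l-1})$ existing vertices of our tree with probability at least $bN(j_{l-1})/j_l$. For $\ell=2^{\varepsilon l}$, the exponential Markov inequality and Lemma \ref{L:trees} then yield
\begin{align*}
\PP_j\big(N(j_l)-N(j_{l-1})<\ell\big)&\leq\e\,\EE_j\exp\big(-bN(j_{l-1})/(4\ell)\big)\\
&\leq C\ell\,\EE_j\big(N(j_{l-1})^{\varepsilon-1}\big)\leq C_\varepsilon2^{(a+2\varepsilon)l},
\end{align*}
where we used $-b\leq a$. On the complementary event we apply \eqref{E:weakD} with $y=K\sqrt\ell$. Altogether,
$$2^{-al}K\,\PP_j(\tau>j_l)\leq C2^{-\varepsilon l/2}u_l+C_\varepsilon2^{2\varepsilon l}H_j.$$
Insert this in \eqref{E:ui2}. Since $\sum_l2^{-\varepsilon l/2}<\infty$, the discrete Gronwall lemma gives \eqref{E:ui}.

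Put $w=\lambda^{a+2\varepsilon}H_j$. By \eqref{E:ui}, $\EE_j(|S_n|;\tau>n)\leq C_\varepsilon w$, and it remains to bound $Q_n+n$. Let $Y=\sqrt{D_d}\,\Ind_{\{\tau>n\}}$. We have $\PP_j(Y\geq y)\leq C_\varepsilon w/y$ by \eqref{E:weakD} and \eqref{E:ui}, and $\EE_j(Y^2)\leq C\lambda^6w^2$ by Lemma \ref{L:moments}(i). Integrating the tail separately over $(0,w)$, $(w,\lambda^6w)$ and $(\lambda^6w,\infty)$, we get
\begin{equation}\label{E:Y}
\EE_j(Y)\leq C_\varepsilon w\log\lambda.
\end{equation}

Finally, we compare $Q_n+n$ with $D_d$. Let $m=n/2$, $G=Q_m+m$ and $\bar K=1\vee\max_{k\leq m}|X_k|$. Given $\mathcal F_m$, the variables
$$X_{v(k)}^2\Ind_{\{\eta_k\neq0,\,v(k)\leq m\}}+(\xi_k^2\wedge1)\Ind_{\{\eta_k=0\}},\qquad m<k\leq n,$$
are independent and lie in $[0,\bar K^2]$. Their sum is at most $D_d$, and its mean is at least $2c_1G$ for some constant $c_1>0$. By Chernoff's bound, $\PP_m(D_d<c_1G)\leq\exp(-cG/\bar K^2)$. Either $\bar K=K$, and then $G\geq\bar K^2N(m)$, or $\bar K\leq K'+1$. Hence, by Lemma \ref{L:trees} with $q=\varepsilon-1$ and \eqref{E:j0},
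\begin{align*}
\EE_j(\sqrt G;D_d<c_1G)&\leq C\,\EE_j\big(\bar K\e^{-cG/\bar K^2}\big)\\
&\leq CK\,\EE_j\big(\e^{-cN(m)}\big)+C\,\EE(K'+1)\leq C_\varepsilon w.
\end{align*}
As $Q_n+n\leq D_d+2G$, this and \eqref{E:Y} give $\EE_j(\sqrt{Q_n+n};\tau>n)\leq C_\varepsilon w\log\lambda$. The lemma follows with $3\varepsilon$ in place of $\varepsilon$, which is enough.
\end{proof}

We deduce that a surviving walk forgets an atypical history. Define
$$\Phi(t)\coloneqq t\wedge t^{1/6},\qquad\delta_j\coloneqq j^{-1/2}+j\,\EE\Big(\big(|\xi|/\sqrt j\big)^3\wedge\big(|\xi|/\sqrt j\big)^{3/2}\Big).$$
The function $\Phi$ is increasing and concave on $[0,\infty)$ with $\Phi(0)=0$, hence subadditive. Summing two geometric series, over $2^k\geq\xi^2$ and over $2^k<\xi^2$, we find
\begin{equation}\label{E:delta}
\sum_{k\geq0}\delta_{2^k}\leq C(1+\EE(\xi^2))<\infty.
\end{equation}

\begin{lemma}\label{L:contract}
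There is $\lambda\in\{2,4,8,\ldots\}$ such that for all large $j$, with $n=\lambda j$, the following bounds hold on $\{\tau>j\}$:
\begin{align}
\EE_j(H_n;\tau>n)&\leq\lambda^{a+1/8}H_j,\label{E:C0}\\
\gamma_n^{-1}\EE_j(H_n\Phi(T_n);\tau>n)&\leq\gamma_j^{-1}H_j\big(\tfrac12\Phi(T_j)+C_\lambda\delta_j\big),\label{E:C1}\\
\gamma_n^{-1}\EE_j(H_nA_n^{1/4};\tau>n)&\leq\gamma_j^{-1}H_j\big(\tfrac12A_j^{1/4}+C_\lambda T_j^{1/6}+C_\lambda\varepsilon_j^{1/4}\big).\label{E:C2}
\end{align}
If $a<1/2$, we may also require that
\begin{equation}\label{E:C3}
\frac{\EE_j(|S_n|^{3/2})}{\gamma_nn^{1/4}}\leq\frac12\,\frac{|S_j|^{3/2}}{\gamma_jj^{1/4}}+C_\lambda\frac{H_j}{\gamma_j}\big(1+A_j^{1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:key} with $\varepsilon=p/48$, and check that each bound holds for all sufficiently large $\lambda$. This is clear for \eqref{E:C0}.

For \eqref{E:C1}, group the steps according to their trees:
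$$T_n=\lambda^{b-3/2}YT_j+\sum_{j<i\leq n,\ \eta_i=0}n^{-3/2}|\xi_i|^3N_i(n).$$
Here $Y$ is a convex combination, with $\mathcal F_j$-measurable weights, of the variables $\lambda^{-b}N_i(n)$, $i\leq j$. By Lemma \ref{L:trees}, $\EE_j(Y^q)\leq C_q$ for all $q\geq1$. Moreover,
$$\Phi(\lambda^{b-3/2}YT_j)\leq\big(\lambda^{-1/24}+Y\Ind_{\{Y>\lambda^{1/4}\}}\big)\Phi(T_j).$$
The Cauchy--Schwarz inequality and Lemma \ref{L:moments}(i) give $\EE_j(H_nY;Y>\lambda^{1/4})\leq C\lambda^{-2}H_j$, on taking $q$ large. So the trees rooted in $\{1,\ldots,j\}$ contribute at most
$$C\big(\lambda^{\varepsilon-1/24}+\lambda^{-1}\big)\gamma_j^{-1}H_j\Phi(T_j)$$
to the left side of \eqref{E:C1}. The prefactor is below $1/2$ for large $\lambda$.

For a root $i>j$, Lemmas \ref{L:moments}(i) and \ref{L:trees}, applied from time $i$, show that
$$\EE_i(H_nN_i(n))\leq C_\lambda H_i\leq C_\lambda(H_{i-1}+|\xi_i|).$$
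We also have $\Phi(n^{-3/2}|\xi_i|^3N_i(n))\leq N_i(n)\Phi(j^{-3/2}|\xi_i|^3)$. Since $\xi_i$ is independent of $\mathcal F_{i-1}$ and $H_j\geq\sqrt j$, the index $i$ contributes at most
$$C_\lambda\gamma_j^{-1}H_j\,\EE\big((1+|\xi|/\sqrt j)\,\Phi(j^{-3/2}|\xi|^3)\big)\leq C_\lambda\gamma_j^{-1}H_j\,\delta_j/j.$$
Summing over $i$ proves \eqref{E:C1}.

For \eqref{E:C2}, Lemma \ref{L:moments}(ii) gives $A_n^{1/4}\leq C\lambda^{-p/4}A_j^{1/4}+R_{j,n}^{1/4}$. By Lemma \ref{L:key}, the first term produces a prefactor $C\lambda^{\varepsilon-p/4}$, which is below $1/2$ for large $\lambda$. For the second term,
$$\EE_j(H_nR_{j,n}^{1/4})\leq\EE_j(H_n^2)^{1/2}\,\EE_j(R_{j,n})^{1/4}\leq C_\lambda H_j\big(T_j^{1/6}+\varepsilon_j^{1/4}\big).$$

Last, Lemma \ref{L:moments}(i) implies
$$\EE_j(|S_n|^{3/2})\leq(\gamma_n/\gamma_j)^{3/2}|S_j|^{3/2}+\lambda^{3/2}H_jj^{1/4}(2+A_j)^{1/4}.$$
This gives \eqref{E:C3}, because $(\gamma_n/\gamma_j)^{1/2}\lambda^{-1/4}\leq C\lambda^{a/2-1/4}$.
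\end{proof}

\section{Proofs of the main results}

We now fix $\lambda$ as in Lemma \ref{L:contract} and no longer display it in the constants. Let $n_k=\lambda^k$ for $k\geq k_0$, where $k_0$ is so large that Lemma \ref{L:contract} and Lemma \ref{L:overshoot} below apply to all $j\geq n_{k_0}$.

\subsection{Proof of Proposition \ref{P1}}

We have to show that $V_n$ is bounded. Its increase over one block of time is controlled by the next lemma. The bound must be linear in $\delta_j$, since \eqref{E:delta} is all that we know about this sequence.

\begin{lemma}\label{L:overshoot}
For all large $j$, with $n=\lambda j$,
$$\EE_j(|S_\tau|;\tau\leq n)\leq CH_j\big(\Phi(T_j)+\delta_j\big)\qquad\text{on }\{\tau>j\}.$$
\end{lemma}

\begin{proof}
As $|S_\tau|\leq x+|X_\tau|$ and $H_j\delta_j\geq1$, it suffices to bound $\EE_j(|X_\tau|;\tau\leq n)$. This is at most $\EE_j(H_n)\leq CH_j$, which settles the case $T_j>1$. Assume $T_j\leq1$. Put $\varphi(u)=u^3\wedge(ju)$ and
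$$L_k=(1+x)\sqrt j\,\delta_j+\frac1j\sum_{i\leq k}\varphi(|X_i|),\qquad j\leq k\leq n.$$
Since $\EE\varphi(|\xi|)\leq\sqrt j\,\delta_j$, \eqref{E:onestep} and \eqref{E:mixture} give
\begin{equation}\label{E:L}
\EE_k\varphi(|X_{k+1}|)\leq L_k,\qquad\EE_j(L_n)\leq C\sqrt j\,(T_j+\delta_j).
\end{equation}
It is thus enough to show that $\EE_j(|X_\tau|;\tau\leq n)\leq C\,\EE_j(L_n)$.

We first bound the time spent near the barrier. Let $Z_k=x+S_k$. For $y>0$, set
$$J_k^y=\Ind_{\{\tau>k,\ L_k\leq py/8\}},\qquad I_k^y=J_k^y\Ind_{\{Z_k\leq y\}}.$$
We claim that
\begin{equation}\label{E:occupation}
\EE_i\Big(\sum_{k=i}^{n-1}I_k^y\Big)\leq C(y^2\wedge j),\qquad j\leq i<n.
\end{equation}
Consider the function $g(z)=1/\max(z+y,y/2)$, with values in $(0,2/y]$. For $z>0$, $w=z+y$ and any real $u$,
\begin{equation}\label{E:g}
w\,g(z+uw)\geq1-u+u^2-2|u|^3\qquad\text{and}\qquad w\,g(z+uw)\geq1-u-|u|.
\end{equation}
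Indeed, for $u\geq-1/2$ the left side equals $1/(1+u)=1-u+u^2-u^3/(1+u)$. For $u<-1/2$ it is at least $2$, which exceeds both right sides.

Suppose $J_k^y=1$, and take $z=Z_k$ and $u=X_{k+1}/w$. We use the first bound in \eqref{E:g} when $|X_{k+1}|\leq\sqrt j$, and the second otherwise. For large $j$ we have $\EE_k(X_{k+1}^2;|X_{k+1}|\leq\sqrt j)\geq p/2$. With \eqref{E:L}, we obtain
$$\EE_kg(Z_{k+1})-g(Z_k)\geq-\frac{|S_k|}{jw^2}+\frac p{2w^3}-\frac{2L_k}{w^4}-\frac{L_k}{jw^2}\geq\frac p{4w^3}-\frac2{jy}.$$
The last step uses $x\leq L_k\leq py/8$, which also gives $|S_k|\leq w$. Multiply by $J_k^y$ and sum over $i\leq k<n$. As $J_k^y$ is nonincreasing in $k$, the increments of $g$ telescope, and we find
$$\EE_i\Big(\sum_{k=i}^{n-1}J_k^y(Z_k+y)^{-3}\Big)\leq C/y.$$
This gives the bound $Cy^2$ in \eqref{E:occupation}. The bound $Cj$ is trivial.

Now let $y$ range over $\{2^l:l\in\mathbb Z\}$, and write $E_y=(y/2,y]$. Suppose that $\tau\leq n$ and $|X_\tau|\in E_y$. Then $Z_{\tau-1}\leq y$, so either $I_{\tau-1}^y=1$ or $|X_\tau|\leq8L_n/p$. By \eqref{E:onestep}, the first alternative contributes to $\EE_j(|X_\tau|;\tau\leq n)$ at most
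$$\sum_yy\sum_{k=j}^{n-1}\EE_j\bigg(I_k^y\Big(\PP(|\xi|\in E_y)+\frac1j\sum_{i\leq k}\Ind_{\{|X_i|\in E_y\}}\Big)\bigg).$$
Exchange the sums over $i$ and $k$, and apply \eqref{E:occupation} at time $i\vee j$. The result is at most
$$C\sum_y\varphi(y)\Big(\PP(|\xi|\in E_y)+\frac1j\sum_{i\leq n}\PP_j(|X_i|\in E_y)\Big)\leq C\,\EE_j(L_n),$$
since $\varphi(y)\leq8\varphi(u)$ for $u\in E_y$.
\end{proof}

For a variable $Y\geq0$, write $\langle Y\rangle_k=\gamma_{n_k}^{-1}\EE(H_{n_k}Y;\tau>n_k)$, and set
$$h_k=\langle1\rangle_k,\qquad t_k=\langle\Phi(T_{n_k})\rangle_k,\qquad\alpha_k=\langle A_{n_k}^{1/4}\rangle_k,\qquad U_k=1+V_{n_k}.$$
These are finite, because $H_n\in L^2$ and $T_n^{2/3}\leq Q_n/n$. Lemmas \ref{L:contract} and \ref{L:overshoot} give
\begin{align}
t_{k+1}&\leq\tfrac12t_k+C\delta_{n_k}h_k,\label{E:R1}\\
\alpha_{k+1}&\leq\tfrac12\alpha_k+C\langle T_{n_k}^{1/6}\rangle_k+C\varepsilon_{n_k}^{1/4}h_k,\label{E:R2}\\
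U_{k+1}&\leq U_k+C(t_k+\delta_{n_k}h_k).\label{E:R3}
\end{align}
For any $R\geq1$, we have $H_n\leq|S_n|+\sqrt{(2+R)n}$ on $\{A_n\leq R\}$. So Lemma \ref{L:upper} closes the system:
\begin{equation}\label{E:R4}
h_k\leq C_RU_k+R^{-1/4}\alpha_k.
\end{equation}

Let $h_k^*=1+\max_{k_0\leq i\leq k}h_i$. By \eqref{E:R1}, $t_k\leq Ch_k^*$. Since $t^{1/6}\leq1+\Phi(t)$, \eqref{E:R2} then gives $\alpha_k\leq Ch_k^*$. Choosing $R$ large in \eqref{E:R4}, and using that $U_k$ is nondecreasing, we obtain $h_k^*\leq CU_k$. Going back to \eqref{E:R1},
$$t_k\leq Ce_kU_k,\qquad\text{where }e_k=2^{-k}+\sum_{k_0\leq i<k}2^{i-k}\delta_{n_i}.$$
Thus \eqref{E:R3} becomes $U_{k+1}\leq(1+Ce_k+C\delta_{n_k})U_k$. Both $(e_k)$ and $(\delta_{n_k})$ are summable by \eqref{E:delta}, so $V_n$ is bounded. Lemma \ref{L:upper} now shows that
\begin{equation}\label{E:bound}
\PP(\tau>n)\leq C/B_n.
\end{equation}
In particular $\tau<\infty$ a.s., and $V(x)=\lim V_n<\infty$. Finally $V(x)>0$, because $|S_\tau|\geq x$, and for $x=0$ because $\PP(\xi_1<0)>0$. This proves Proposition \ref{P1}. \qed

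\subsection{Proof of Theorem \ref{T1}}

To use Lemma \ref{L:fclt}, we need to know that surviving histories are typical.

\begin{lemma}\label{L:typical}
As $m\to\infty$ along the sequence $(n_k)$:
\begin{enumerate}
\item $B_m\PP(\tau>m,\ A_m+T_m>\theta)\to0$ for every $\theta>0$;
\item $\EE(|M_m|^{3/2};\tau>m)\leq CB_m^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $a<1/2$, so that $B_m$ is comparable to $\sqrt m/\gamma_m$. We have just seen that $h_k$ is bounded and $t_k\to0$. Since $t^{1/6}\leq\theta^{1/6}+\Phi(t)/\theta$ for every $\theta\in(0,1)$, we get $\langle T_{n_k}^{1/6}\rangle_k\to0$, and then $\alpha_k\to0$ by \eqref{E:R2}. As $H_m\geq\sqrt m$, (i) follows from Markov's inequality.

Iterating \eqref{E:C3} shows that $\EE(|S_m|^{3/2};\tau>m)\leq C\gamma_mm^{1/4}$, which is (ii). Since $(Q_m+m)^{3/4}\leq H_mm^{1/4}(2+A_m)^{1/4}$, we also obtain the following bound, to be used in Section 5:
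\begin{equation}\label{E:H32}
\EE(H_{n_k}^{3/2};\tau>n_k)\leq Cn_k^{a+1/4}.
\end{equation}

Suppose now that $a=1/2$, and put $j=\lfloor\sqrt m\rfloor$. By \eqref{E:bound}, $\PP(\tau>j)\leq C/B_m$. Since $\EE(A_j+T_j^{2/3})\leq3$, Lemma \ref{L:moments}(ii) gives
$$\EE(A_m;\tau>j)\leq Cm^{-p/8}+\varepsilon_j\PP(\tau>j)=o(1/B_m).$$
Moreover, for every $\theta>0$,
$$\PP\Big(\tau>j,\ \max_{i\leq m}|\xi_i|>\theta\sqrt m\Big)\leq\frac j{\theta^2m}+\PP(\tau>j)\,m\,\PP(|\xi|>\theta\sqrt m)=o(1/B_m).$$
As $T_m\leq(1+A_m)\max_{i\leq m}|\xi_i|/\sqrt m$, this proves (i).

For (ii), let $q_k=\EE(Q_k;\tau>k)$. By \eqref{E:onestep} and \eqref{E:bound}, $q_{k+1}\leq(1+b/k)q_k+C/B_k$. Since $b<1$ and $B_k$ is slowly varying, $q_k\leq Ck/B_k$. Therefore
$$\EE(M_{m\wedge\tau}^2)\leq C+\sum_{k<m}\gamma_{k+1}^{-2}\big(\PP(\tau>k)+q_k/k\big)\leq C\sum_{k\leq m}\frac1{kB_k}\leq CB_m.$$
As $\EE(|M_m|;\tau>m)$ is bounded, (ii) follows from the Cauchy--Schwarz inequality.
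\end{proof}

Let $W^+$ denote the Brownian meander. By \cite[Theorem 2.1]{DIM}, it is the weak limit in $\mathcal C[0,1]$, as $z\downarrow0$, of $z+W$ conditioned to stay positive on $[0,1]$. It satisfies $\PP(W^+(1)>y)=\e^{-y^2/2}$ for $y\geq0$.

\begin{lemma}\label{L:meander}
Let $t_0\in(0,1)$, and let $f:\mathcal C[0,1]\to[-1,1]$ be continuous and depend only on the restriction of the path to $[t_0,1]$. Then
$$\lim_{n\to\infty}B_n\EE\big(f(W_{0,n});\tau>n\big)=\sqrt{2/\pi}\;V(x)\,\EE f(W^+).$$
\end{lemma}

\begin{proof}
By the reflection principle, $z+W$ stays positive up to time $1-r^2$ with probability $\PP(|W(1-r^2)|<z)$. Hence $|\psi_f(z,r)|\leq2z$ for $r\leq1/2$, and by Brownian scaling,
\begin{equation}\label{E:psi}
\psi_f(z,r)/z\longrightarrow\sqrt{2/\pi}\;\EE f(W^+)\qquad\text{as }z\downarrow0\text{ and }r\to0.
\end{equation}

Fix $\rho\in(0,1/2)$ with $\rho^2<t_0$. For large $n$, let $m$ be the largest $n_k$ such that $B_m\leq\rho B_n$. Then $r_n=B_m/B_n$ lies in $[c\rho,\rho]$, and $f(W_{0,n})=f(W_{m,n})$. On $\{\tau>m\}$, consider the error
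$$\mathcal E=\big|\EE_m(f(W_{m,n});\tau>n)-\psi_f(M_m^+/B_n,r_n)\big|\leq2.$$
On this event $M_m/B_n\geq-C/\sqrt m$. By Lemma \ref{L:fclt} and an extraction of subsequences, the supremum of $\mathcal E$ over histories with $M_m\leq B_n$ and $A_m+T_m\leq\theta$ tends to $0$ when $n\to\infty$ and then $\theta\to0$. Since $B_n\PP(\tau>m)\leq C/\rho$ by \eqref{E:bound}, Lemma \ref{L:typical}(i) shows that
$$B_n\EE(\mathcal E;\tau>m,\ M_m\leq B_n)\longrightarrow0.$$
On $\{M_m>B_n\}$ we have $B_n\mathcal E\leq2M_m$, and Lemma \ref{L:typical}(ii) gives
$$\EE(M_m;\tau>m,\ M_m>\sqrt\rho\,B_n)\leq C\rho^{1/4}.$$
So, up to an error $O(\rho^{1/4})+o(1)$, the quantity $B_n\EE(f(W_{0,n});\tau>n)$ equals
$$\EE\big(B_n\psi_f(M_m^+/B_n,r_n);\ \tau>m,\ M_m\leq\sqrt\rho\,B_n\big).$$
Finally, Lemma \ref{L:upper} and \eqref{E:bound} give $\EE(M_m^+;\tau>m)=V_m+O(m^{-1/2})\to V(x)$. We conclude from \eqref{E:psi} by letting $n\to\infty$ and then $\rho\to0$.
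\end{proof}

Taking $f=1$ in Lemma \ref{L:meander} proves parts (i) and (ii) of Theorem \ref{T1}. Part (iii) follows by taking functions of $W_{0,n}(1)=S_n/(\gamma_nB_n)$, since $\gamma_nB_n\sim s_n$. \qed

\section{A conditional invariance principle}

In the diffusive regime, the same estimates identify the scaling limit of the whole trajectory. For $a=0$ the limit is the meander itself, as in Bolthausen's theorem \cite{Bolt} for independent steps.

\begin{theorem}\label{T2}
Let $a<1/2$ and $x\geq0$. Conditionally on $\tau_x>n$,
$$\left(\frac{S_{\lfloor nt\rfloor}}{\sigma\sqrt n}\right)_{0\leq t\leq1}\Longrightarrow\left(\frac{t^a\,W^+(t^{1-2a})}{\sqrt{1-2a}}\right)_{0\leq t\leq1}$$
in the Skorokhod space as $n\to\infty$. Both processes are set to $0$ at $t=0$.
\end{theorem}

Away from $t=0$, this will follow from Lemma \ref{L:meander}. The next lemma deals with small times. We again take $\sigma=1$.

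\begin{lemma}\label{L:start}
Let $a<1/2$. For all $\theta>0$ and $s\in(0,1/\lambda)$,
$$\limsup_{n\to\infty}\PP\Big(\max_{i\leq sn}|S_i|>\theta\sqrt n\ \Big|\ \tau>n\Big)\leq C\theta^{-1/2}s^{1/8}.$$
\end{lemma}

\begin{proof}
Choose $l$ with $n_l\leq n<n_{l+1}$. For $k_0\leq k<l$, let $\bar H_k=\max_{n_k\leq i\leq n_{k+1}}H_i$. We use in turn the bound $H_{n_l}\geq\sqrt{n_l}$, then \eqref{E:C0} iterated from $n_{k+1}$ to $n_l$, and finally Lemma \ref{L:moments}(i) together with \eqref{E:H32}:
\begin{align*}
\PP(\tau>n,\ \bar H_k>\theta\sqrt n)&\leq Cn^{-1/2}\,\EE(H_{n_l};\tau>n_l,\ \bar H_k>\theta\sqrt n)\\
&\leq Cn^{-1/2}(n/n_k)^{a+1/8}(\theta\sqrt n)^{-1/2}\,\EE(\bar H_k^{3/2};\tau>n_k)\\
&\leq C\theta^{-1/2}n^{a-1/2}(n_k/n)^{1/8}.
\end{align*}
The same argument applies to $\max_{i\leq n_{k_0}}H_i$, which belongs to $L^2$, and gives a term $o(n^{a-1/2})$. Sum over the indices $k$ with $n_k\leq sn$, and divide by $\PP(\tau>n)\geq cn^{a-1/2}$.
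\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $s\in(0,1)$. For $t\in[s,1]$ and large $n$,
$$\frac{S_{\lfloor nt\rfloor}}{\sqrt n}=\frac{\gamma_{\lfloor nt\rfloor}B_n}{\sqrt n}\;W_{0,n}\big(B_{\lfloor nt\rfloor}^2/B_n^2\big).$$
The prefactor converges to $t^a/\sqrt{1-2a}$ and the argument to $t^{1-2a}$, both uniformly on $[s,1]$. Lemma \ref{L:meander} thus gives the stated convergence on $[s,1]$. The bound of Lemma \ref{L:start} passes to the limit process, which is therefore continuous at $0$. That lemma also allows us to let $s\to0$, by the approximation theorem for weak convergence \cite[Theorem 3.2]{Bill}.
\end{proof}

\end{document}
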